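\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PTA}{\mathbf{PTA}}
\newcommand{\PTS}{\mathbf{PTA}^{*}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\CL}{\mathbf{CL4}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\All}{\mbox{\large$\sqcap$}}
\newcommand{\Some}{\mbox{\large$\sqcup$}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\inp}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\gap}{\mathit{gap}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\cond}{\mathit{cond}}
\newcommand{\idea}{\noindent\textbf{Idea.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Ptarithmetic with short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

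\begin{document}
\maketitle

\begin{abstract}
Japaridze's \emph{ptarithmetic} $\PTA$ is a number theory based on computability logic. Its theorems represent exactly the interactive arithmetical problems that have polynomial time solutions. This article gives that result a tight quantitative form. We make two admissible rules primitive, which leaves the theorems unchanged. A specification, a solution and a time bound of total length $N$ can then be turned, in polynomial time, into a proof of the problem with $O(N)$ lines. No verification of the solution is needed. If a verification in Peano arithmetic is supplied, the formula proved is the specification itself. Conversely, every proof yields in polynomial time a solution, a time bound and such a verification. The bound $O(N)$ is optimal, whereas $\PTA$ itself needs $2^{\Omega(N)}$ lines. The same improvement from exponential to linear is obtained for the later systems \textbf{CLA4}, \textbf{CLA5} and \textbf{CLA6}.
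\end{abstract}

\section{Introduction}

In \emph{computability logic} \cite{Jap03} a formula denotes a game between a machine and its environment, and the counterpart of truth is the existence of a winning machine. A number theory based on this logic is thus a programming formalism, in which formulas are specifications and proofs are programs. The first such theory for efficient computation was the system $\PTA$ of Japaridze \cite{PTA}. His main result, Theorem 12.3, states that an arithmetical problem has a polynomial time solution iff some formula representing it is provable in $\PTA$, and that solutions can be computed from proofs.

The result was later recast for the simpler system \textbf{CLA4} \cite{cla4} and carried over to many other complexity classes \cite{cla5,cla8,cla11}; see \cite{baby} for a recent survey. These papers also sharpened the passage from proofs to solutions: extraction is efficient, and its correctness is provable in Peano arithmetic $\PA$ (see Section 3 of \cite{cla8}). As far as we know, the opposite passage has remained qualitative. The completeness proofs go through the positions of a game one by one, and a formula with $n$ independent choices has exponentially many positions. It was therefore open whether a short program always has a short proof.

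For $\PTA$ and \textbf{CLA4} the answer is negative. We exhibit trivial problems all of whose representations need exponentially long proofs. Our main result is that this defect can be removed entirely. We define a system $\PTS$ that has the same theorems as $\PTA$, and in which the number of lines needed is linear in the length of the specification, the program and its time bound. Lines are counted as in \cite{PTA}, where a classically valid formula is a one-line axiom. When classical derivations of these axioms are attached and all symbols are counted, the proofs are still constructible in polynomial time.

The construction has three parts. Section \ref{comp} derives polynomial time functions in linearly many lines. Section \ref{flat} reduces an arbitrary formula to one without nested choices. Section \ref{compl} handles all orders in which the environment may move by repeating a single lemma. Three devices are borrowed from \cite{PTA}: the network that justifies induction, the division of a configuration into a reusable part and a memory that answers one query, and the disjoining of a false sentence with every literal.

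\section{Preliminaries}

We recall what is needed from \cite{PTA}. \textbf{Formulas} are built from literals over $0,{}',+,\times,=$, including $\top$ and $\bot$. The operators are the parallel connectives $\wedge,\vee$ and the choice connectives $\sqcap,\sqcup$ (of any arity $\geq2$), the blind quantifiers $\forall,\exists$, and the choice quantifiers $\All,\Some$. General negation and $\to$ are abbreviations. We identify formulas that differ only in the names of bound variables. One variable $\bb$ is never bound, and a \textbf{$\bb$-term} is a term with no other variables. The binary length of $x$ is $|x|$, with $|0|=1$. A valuation is \textbf{bounded} if $|x|\leq\bb$ holds for every variable $x$; then $\bb\geq1$. A $\bb$-term with $n$ symbols then has value at most $(\bb+1)^n$.

A formula is \textbf{elementary} if it has no choice operators. A \textbf{surface} occurrence is one outside the scopes of choice operators. The phrase ``$\sqcap$-formula'' covers both $\sqcap$ and $\All$, and likewise for $\sqcup$. The \textbf{elementarization} $\|F\|$ replaces the surface $\sqcap$-formulas of $F$ by $\top$ and its surface $\sqcup$-formulas by $\bot$.

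Each formula $F$ represents a game $F^\dagger$, called an \textbf{arithmetical problem}. A move names a surface choice formula by its path through the parallel connectives. It replaces that formula by one of its components or, for a quantifier, by its instance at a constant below $2^{\bb}$. The machine resolves $\sqcup$-formulas and the environment resolves $\sqcap$-formulas, in any order. The machine wins a legal run iff the elementarization of the final formula is true. The first illegal move loses.

Machines (\textbf{HPM}s) are Turing machines that read the valuation and the current run. Each move of the machine is charged the cycles elapsed since the preceding move of either player, or since the start. The machine \textbf{solves $F$ in time $\xi$} if, on all bounded valuations, it always wins and its total charge is less than $\xi(\bb)$.

The axioms of $\PTA$ are the classically valid elementary formulas (\textbf{logical axioms}), the axioms of $\PA$, and
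\begin{gather*}
\Some x(x=0),\qquad s=0\sqcup s\neq0,\qquad |s'|\leq\bb\to\Some x(x=s'),\\
|2s|\leq\bb\to\Some x(x=2s),\qquad \Some x(s=2x\sqcup s=2x+1),\qquad |s|\leq\bb .
\end{gather*}
The last of these is \textbf{Axiom 13}. The rules are as follows, where brackets indicate a surface occurrence.
\begin{description}
\item[Choose:] from $F[H_i]$ infer $F[H_0\sqcup\dots\sqcup H_m]$; from $F[H(s)]$, with $s$ a free variable, infer $F[\Some xH(x)]$.
\item[Wait:] infer $F$ from $\|F\|$ and premises that include every result of resolving one surface $\sqcap$-formula of $F$. A quantifier is resolved with a fresh variable.
\item[MP:] from $F_0,\dots,F_m$ and $F_0\wedge\dots\wedge F_m\to F$ infer $F$.
\item[PTI:] from $E(0)\wedge F(0)$ and $E(s)\wedge F(s)\to E(s')\sqcap(F(s')\wedge E(s))$ infer $s\leq\tau\to E(s)\wedge F(s)$, where $\tau$ is a $\bb$-term.
\end{description}

The calculus $\CL$ \cite{cl4,PTA} proves schemata. Its \textbf{elementary letters} $p,q,\dots$ stand for elementary formulas, and its \textbf{general letters} $P,Q,\dots$ for arbitrary ones. Elementarization turns surface general literals into $\bot$. The calculus has the logical axioms, Choose, Wait and \textbf{Match}. The last rule infers $F[P(\vec t\,),\neg P(\vec r)]$ from $F[p(\vec t\,),\neg p(\vec r)]$, where $p$ is not in the conclusion. We only use instances that leave function letters unchanged.

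\begin{fact}[\cite{PTA}, Theorems 11.4 and 23.2]\label{cited}
\begin{enumerate}
\item[]
\item Every instance of a $\CL$-theorem follows from logical axioms by Choose and Wait.
\item If, for some HPM $\mathcal M$ and $\bb$-term $\xi$, $\PA$ proves that $\mathcal M$ solves $X$ in time $\xi$, then $\PTA\vdash X$.
\end{enumerate}
\end{fact}

When constructing short proofs we apply clause 2 only to a fixed finite list of formulas.

\section{The system $\PTS$ and the main theorem}

\subsection{Rules and measures}

The system $\PTS$ extends $\PTA$ by two rules.

\textbf{Instantiation} infers any arithmetical instance of a $\CL$-theorem. It is used in \cite{PTA} as a shortcut. Here each application must be preceded by its own $\CL$-proof, whose lines are counted.

\textbf{Blind PTI} is the following rule, where $\tau$ is a $\bb$-term:
\[
\frac{E(0)\wedge F(0)\qquad\forall x\bigl(E(x)\wedge F(x)\to E(x')\sqcap(F(x')\wedge E(x))\bigr)}{E(\tau)\wedge F(\tau)} .
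\]

The \textbf{length} of a proof is its number of lines. A proof is \textbf{annotated} if every line comes with its justification, and every logical axiom with a derivation in a fixed Hilbert calculus for classical logic. Its \textbf{size} is the number of bits in all of this.

\begin{fact}\label{same}
$\PTS$ and $\PTA$ have the same theorems.
\end{fact}

\begin{proof}
Instantiation is admissible by Fact \ref{cited}(1). Suppose $\PTA$ proves the premises of Blind PTI, and let $G$ be its conclusion. For every term $t$, Instantiation and MP give $E(t)\wedge F(t)\to E(t')$ and $E(t)\wedge F(t)\to F(t')$. So $\PTA$ proves $E(a)\wedge F(a)$, and hence $\tau=a\to G$, for each of $a=0,0',0'',\dots$.

Next, PTI gives $s\leq\tau\to E(s)\wedge F(s)$, hence $s=\tau\to G$, hence $\Some x(x=\tau)\to G$. For large enough $m$, $\PA$ proves $|\tau|\leq\bb\vee\tau\leq m$. By Fact \ref{cited}(2), $\PTA$ therefore proves $\Some x(x=\tau)\sqcup\tau=0\sqcup\dots\sqcup\tau=m$, and $G$ follows by cases. The rules of $\All$-Introduction and $\sqcup$-Elimination used here are admissible by Section 16 of \cite{PTA}.
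\end{proof}

\subsection{Records}\label{records}

Let $X$ be a formula, $\mathcal M$ an HPM and $\xi$ a $\bb$-term. Let $\delta$ be a binary string that spells out all three, and let $N$ be its length. We need a short sentence saying that $\mathcal M$ solves $X$ in time $\xi$. It cannot afford to list the positions of $X$.

First we remove choice connectives. The translation $A\mapsto A^\circ$ fixes literals and commutes with all other operators. For $A=A_0\sqcup\dots\sqcup A_m$ it is given by $A^\circ=R_0$, where
\[
R_m=A_m^\circ,\qquad R_i=\Some u\bigl((u=0\wedge A_i^\circ)\vee(u\neq0\wedge R_{i+1})\bigr)\quad(i<m).
\]
For $\sqcap$ we take $R_i=\All u\bigl((u=0\to A_i^\circ)\wedge(u\neq0\to R_{i+1})\bigr)$ instead.

Give the $\All$-occurrences of $X^\circ$ distinct numbers from $1,\dots,N$, and do the same for its $\Some$-occurrences. For a subformula $A$ of $X^\circ$, let $W_A$ be the elementary formula obtained by replacing throughout
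\[
\text{the $i$th }\All uB\ \text{ by }\ \forall u(x_i=u'\to B),\qquad
\text{the $j$th }\Some uB\ \text{ by }\ \exists u(y_j=u'\wedge B).
\]
Write $W(\vec x,\vec y)$ for $W_{X^\circ}$.

A \textbf{record} is a pair $(\vec x,\vec y)$ of $N$-tuples of numbers $\leq2^{\bb}$, called its \textbf{inputs} and \textbf{outputs}. An entry $c+1$ stands for the constant $c$, and an entry $0$ for the absence of a choice. In this way a record may \textbf{specify} a choice for each choice subformula of $X$. For a connective with components $A_0,\dots,A_m$, read its $m$ entries up to the first one that is at most $1$. If that entry is $1$, it specifies the corresponding component. If it is $0$, nothing is specified. If there is no such entry, $A_m$ is specified.

A record \textbf{describes} a legal run if, at every choice subformula reached in the run, it specifies the choice made there, and specifies nothing if none was made. By induction on subformulas, the run is then won by the machine iff $W$ holds of the record.

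Let $\Sol(X,\mathcal M,\xi)$, or just $\Sol$, be the natural arithmetization of the following statement:
\begin{quote}
On every bounded valuation with finitely many nonzero values, $\mathcal M$ keeps within time $\xi$ and never makes the first illegal move of a run; and $W$ holds of every record that describes a legal run generated by $\mathcal M$.
\end{quote}
This sentence has size polynomial in $N$. It is true iff $\mathcal M$ solves $X$ in time $\xi$, because any failure is witnessed by a finite part of the valuation.

Following \cite{PTA}, let $\overline X$ be the result of replacing each literal $L$ of $X$ by $L\vee\neg\Sol$. If $\Sol$ is true, then $\overline X^\dagger=X^\dagger$.

\subsection{The theorem}

\begin{theorem}\label{main}
There are polynomial time procedures for the following tasks.
\begin{enumerate}
\item[(a)] Given an annotated $\PTS$-proof of $X$, construct $\mathcal M$, $\xi$ and a $\PA$-proof of $\Sol(X,\mathcal M,\xi)$.
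\item[(b)] Given $X,\mathcal M,\xi$ of total length $N$, construct an annotated $\PTS$-proof of $\overline X$ of length $O(N)$. If $\mathcal M$ solves $X$ in time $\xi$, then $\overline X$ represents the same problem as $X$.
\item[(c)] Given $X,\mathcal M,\xi$ and a $\PA$-proof of $\Sol(X,\mathcal M,\xi)$, construct an annotated $\PTS$-proof of $X$ itself of length $O(N)$.
\end{enumerate}
Moreover, in the worst case, a proof of any representation of a problem solved by $\mathcal M$ in time $\xi$ has length $\Omega(N)$ in $\PTS$, and length $2^{\Omega(N)}$ in $\PTA$.
\end{theorem}

\begin{proof}
Part (a) is proven in Section \ref{sound}, parts (b) and (c) in Section \ref{compl}, and the lower bounds in Section \ref{lower}.
\end{proof}

By Fact \ref{same}, this contains Theorem 12.3 of \cite{PTA}. It also determines, up to a fixed polynomial, the proof size of each individual problem: it is the least total length of a specification, a solution and a time bound. For an individual formula, the size of a verification in $\PA$ has to be added to this total.

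\section{The soundness of $\PTS$}\label{sound}

Fix an annotated proof $\pi$ of size $n$. With each arithmetical line and bounded valuation we associate an \textbf{agent}. This is a deterministic procedure that is activated at the start and after each legal move of its adversary. On activation it makes some legal moves and then \textbf{rests}. We maintain that whenever an agent rests, the current position is won by it.

\emph{Axioms} have obvious agents.

\emph{Choose.} The agent makes the indicated move and continues as the agent for the premise.

\emph{Wait.} The agent rests, which is correct because the premise $\|F\|$ is true. After a move of the adversary it continues as the agent for the corresponding premise, giving the fresh variable the chosen value.

\emph{Instantiation.} The agent walks up the attached $\CL$-proof in the same way, storing any moves made inside unmatched general atoms. At a Match it copies the stored moves between the two atoms, and from then on it copies each new move at once. It rests only at lines whose elementarization is valid. Two matched atoms have then seen the same choices. So the elementarization of the actual position arises from that valid formula by substituting formulas for letters and replacing some positive occurrences of $\bot$. It is therefore true.

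\emph{MP.} The agent runs agents for all premises. It links each $F_i$ with its copy in the last premise, and links the consequent of that premise with the actual play. Moves are copied along the links until all agents rest and nothing is left to copy. The two ends of each link are then in the same position, so correctness follows by propositional logic.

\emph{PTI and Blind PTI.} For PTI let $d$ be the value of $s$; the agent does nothing if $d>\tau$. For Blind PTI let $d$ be the value of $\tau$. For each $a<d$, the agent for the inductive step wins the instance of the step at $a$. Making the $\sqcap$-choice against it gives agents for
\[
E(a)\wedge F(a)\to F(a')\wedge E(a)\qquad\text{and}\qquad E(a)\wedge F(a)\to E(a').
\]
Link these as in Section 15 of \cite{PTA}. Copies of the basis supply one $E(0)$ and $d+1$ copies of $F(0)$. At level $a$, the single $E(a)$ passes through $d-a$ agents of the first kind and then through one of the second kind. This turns $E(a)$ and $d-a+1$ copies of $F(a)$ into $E(a')$ and $d-a$ copies of $F(a')$. Correctness follows as for MP.

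Each agent directly uses at most $(\bb+1)^{O(n)}$ agents for earlier lines. So there are $(\bb+1)^{O(n^2)}$ agents in all, each handling at most $n$ moves. Let $\mathcal M$ be a fixed interpreter for agents, with $\pi$ built in. While resting it only watches the end of the run tape, and it retires on seeing an illegal move. A rest can only be ended by the environment, so its duration is not charged. Hence $\mathcal M$ solves the last line $X$ in time $\xi=(\bb+1)^{cn^2}$ for an absolute constant $c$. Both $\mathcal M$ and this term can be written down in polynomial time.

It remains to produce the $\PA$-proof. The above argument speaks of truth only for elementary formulas of size polynomial in $n$. These are the elementarizations of positions, and the substitution instances of lines of the attached classical derivations. It uses only induction, Tarski's conditions for these formulas, and the truth of the Peano axioms that occur in $\pi$. It is thus one fixed proof, with $\pi$ as a parameter, in $\PA$ with an extra predicate for satisfaction.

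Substitute for that predicate the partial satisfaction formula of Section 3 of \cite{Pud}. For a given bound on the size of formulas, this formula, the proofs of its Tarski conditions and the proofs of its Tarski biconditionals are constructible in time polynomial in the bound. The biconditionals give the truth of the Peano axioms in $\pi$. Finally, one pass through the subformulas of $X$ proves that the elementarization of a position is satisfied iff $W$ holds of a record describing it. This yields $\Sol(X,\mathcal M,\xi)$ and proves Theorem \ref{main}(a).

\section{Wiring}\label{wiring}

Sections \ref{wiring}--\ref{compl} build a single proof from $\delta$. A line, once derived, may be cited any number of times. Constants hidden in $O(\cdot)$ are absolute. Numbers inside formulas are written as terms of logarithmic size.

Call an elementary formula \textbf{routine} if a $\PA$-derivation of it, possibly from instances of Axiom 13, can be constructed in time polynomial in $N$. Our routine formulas come from three sources: instances of fixed theorems of $\PA$, polynomial time calculations on numerals, and passes through a list of subformulas, digits or gates with such a step at each item. We use $O(N)$ free variables in all, and list Axiom 13 for them at the outset.

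\begin{lemma}\label{routine}
A formula with a given $\PA$-derivation from these instances of Axiom 13 can be derived in $O(1)$ lines. The annotation is constructible in polynomial time.
\end{lemma}

\begin{proof}
Suppose the derivation uses induction for $\varphi_1,\dots,\varphi_m$. Given the six basic Peano axioms, these inductions follow from the single induction axiom for $\bigwedge_i(z=i\to\varphi_i)$, where $z$ is new. Write down the seven axioms, one logical axiom supplied by the deduction theorem, and an application of MP.
\end{proof}

Let $Z$ be $H_0\wedge\dots\wedge H_m\to G$. Select disjoint surface occurrences in $Z$, called \textbf{ports}, which together contain all its choice operators. A \textbf{wire} joins two ports $A(\vec t\,)$ and $\neg A(\vec r)$, where all variables bound in $Z$ and free in these ports occur within the displayed arguments. Each port belongs to at most one wire. Replace the ends of each wire by $p(\vec t\,)$ and $\neg p(\vec r)$, with a new letter $p$ for each wire, and replace the other ports by $\bot$. The wiring is \textbf{correct} if the result is classically valid.

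\begin{lemma}\label{wire}
Given a correct wiring with $w$ wires, $G$ follows from $H_0,\dots,H_m$ in $w+4$ lines.
\end{lemma}

\begin{proof}
Start with the valid formula. One Wait puts general atoms at the unwired ports, and $w$ Matches put them at the wired ports. Instantiation gives $Z$, and MP gives $G$.
\end{proof}

So we may reason classically, provided that each port produced is assigned to at most one port that consumes it. Routine formulas will be added to the hypotheses without comment. Every validity argument below is a fixed argument about tuples, or a pass through the components or gates. Its classical derivation can therefore be written in polynomial time.

We describe other $\CL$-proofs bottom-up, as strategies that wait, choose and match. Each branch ends with a Wait whose only premise is an axiom.

If $f$ is a definable, provably total function, $A(f(\vec x))$ abbreviates $\forall z(z=f(\vec x)\to A(z))$, with port $A(z)$. Tuples of functions are treated likewise. A \textbf{gate} is a derived formula
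\[
\forall\vec x\,\bigl(A_1(x_1)\wedge\dots\wedge A_m(x_m)\to B_1(f_1(\vec x))\wedge\dots\wedge B_l(f_l(\vec x))\bigr),
\]
where the $x_i$ and $f_i$ may be tuples. The \textbf{duplication gate} for $A$ is $\forall x(A(x)\to A(x)\wedge A(x))$.

Consider an acyclic \textbf{circuit} with $w$ wires, built from gates already derived, in which all fan-out is done by duplication gates. Take one hypothesis for each gate of the circuit. Evaluating the gates in order shows that the wiring is correct. By Lemma \ref{wire}, \emph{the gate computed by the circuit costs $O(w)$ lines}.

\section{Computing in few lines}\label{comp}

Define
\[
\K(x)=\Some u(x=u),\qquad \C(x)=\bigl(x=0\vee\Some u(x=u')\bigr),\qquad \C(\vec x)=\C(x_1)\wedge\dots\wedge\C(x_N).
\]
The resource $\K(x)$ reveals a \textbf{word} $x<2^{\bb}$. The resource $\C(x)$ is a \textbf{channel}. It must announce $x-1$ if $x\neq0$. If $x=0$, it may stay silent or announce anything.

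Let $\cond(x,y,z,t)$ be $z$ if $x<y$, and $t$ otherwise. By Fact \ref{cited}(2), the following have fixed proofs:
\begin{itemize}
\item the $\K$-gates for $0$, $1$, subtraction modulo $2^{\bb}$ and $\cond$;
\item the duplication gates for $\K$ and for a single channel;
\item $\C(0)$ and $\forall v(\K(v)\to\C(v'))$;
\item the \textbf{switch}, which takes $\K(c),\C(x),\C(y)$ to $\C(z)$, where $z$ is $x$ if $c=0$ and $y$ otherwise.
\end{itemize}

A word may be a single bit, so we need larger data. Put $k=cN$, where the constant $c\geq4$ is fixed below, and $Q=2^{k\bb}$. A \textbf{long word} is a residue modulo $Q$. With $(x)_i$ denoting the $i$th digit of $x$ in base $2^{\bb}$, let
\[
\D(x)=\K((x)_0)\wedge\dots\wedge\K((x)_{k-1}).
\]
All functions on long words first reduce their arguments modulo $Q$.

\begin{lemma}\label{long}
The following can be derived in $O(N)$ lines in total: the $\D$-gates for duplication, $0$, $1$, subtraction modulo $Q$ and $\cond$; the formulas $\D(1),\dots,\D(N)$; and $\D(\delta)$. Also, $\D(a)$ costs $O(N)$ lines whenever each digit of $a$ is given as $0$ or as a free variable.
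\end{lemma}

\begin{proof}
Duplication and the two constants are done digit by digit. For subtraction put $\beta_0=0$. The $i$th digit of the difference is $(x)_i-(y)_i-\beta_i$, and the next borrow is
\[
\beta_{i+1}=\cond\bigl((x)_i,(y)_i,1,\cond((x)_i-(y)_i,\beta_i,1,0)\bigr),
\]
with subtractions modulo $2^{\bb}$. The digits of $\cond(x,y,z,t)$ are $\cond(0,\beta_k,(z)_i,(t)_i)$. These are circuits of size $O(k)$.

Now addition is available as $x-(0-y)$. So each $\D(l+1)$ follows from $\D(l)$ in $O(1)$ lines, and $\D(\delta)$ is obtained by $N$ rounds of doubling and adding a bit. For the last claim, obtain $\K(s)$ from $s=s$ by Choose and wire the digits together, using Axiom 13.
\end{proof}

Call a function of at most three long words \textbf{easy} if, provably in $\PA$, a fixed algorithm computes it in time $k^{O(1)}(\bb+1)^{O(N^2)}$ and space $k^{O(1)}(\bb+1)^{O(N)}$. The algorithm may also read $\bb$, $k$, $\delta$ and the values of the free variables of $X$.

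\begin{lemma}\label{easy}
For any fixed finite list of easy functions, and $c$ large enough, their $\D$-gates can be derived in $O(N)$ lines.
\end{lemma}

\idea Run a fixed random access machine on long words. Its inductive step has a wiring of constant size.

\begin{proof}
Consider a machine with a fixed number of registers $r_1,\dots,r_m$ and with $Q$ memory cells, all holding long words. The memory is initially zero. In one step the machine reads the content $v$ of cell $r_1$, writes $r_2$ there, and replaces each $r_i$ by $\theta_i(\vec r,v)$. Here the $\theta_i$ are fixed terms over $0$, $1$, subtraction and $\cond$.

With one register as a program counter and one cell as scratch space, this is an ordinary random access machine with addition, subtraction and comparison. It converts between long words and bit strings by doubling and testing for overflow. It simulates a Turing machine by keeping one tape symbol per cell. We have $Q\geq(\bb+1)^{cN}$. So for large $c$ each listed function $f$ is computed by such a machine, which holds the answer in $r_m$ at time $\tau=(\bb+1)^{cN^2}$. This is a fixed theorem of $\PA$, with $\delta$ as a parameter.

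Take $3k$ fresh variables as the digits of the arguments. Load the arguments, $\bb$, $\delta$ and the values of the free variables of $X$ into the registers. Let $r_i(t)$ and $\mu(t,a)$ be the contents of register $i$ and of cell $a$ at time $t$. Put
\[
E(t)=\bigwedge_i\D(r_i(t)),\qquad F(t)=\forall a\bigl(\D(a)\to\D(\mu(t,a))\bigr).
\]
Lemma \ref{long} gives $E(0)\wedge F(0)$. Each of
\[
\forall t\bigl(E(t)\wedge F(t)\to E(t')\bigr),\qquad\forall t\bigl(E(t)\wedge F(t)\to F(t')\wedge E(t)\bigr)
\]
has a correct wiring with $O(1)$ wires, the ports being occurrences of $\D$. For the first, query $F(t)$ at $r_1(t)$ and evaluate the $\theta_i$. For the second, return duplicates of the registers. Given $a$, query $F(t)$ at $a$ and evaluate
\[
\mu(t',a)=\cond\bigl(0,\ a-r_1(t),\ \mu(t,a),\ r_2(t)\bigr).
\]
These two formulas give the step of Blind PTI through a fixed $\CL$-proof: wait for the $\sqcap$-choice, then match twice. We obtain $E(\tau)\wedge F(\tau)$, and hence $\D(r_m(\tau))$.

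It remains to bind the $3k$ variables. From $G(s)$, Wait gives $\All uG(u)$. The schema $\All uP(u)\to\forall x(\K(x)\to P(x))$ is proven by waiting for the word, choosing it for $u$, and matching. So $\forall x(\K(x)\to G(x))$ follows from $G(s)$ in $O(1)$ lines. Do this for each of the $3k$ variables. Then wire the resulting occurrences of $\K$ to the digits in $\D(x),\D(y),\D(z)$. This gives the gate for $f$.
\end{proof}

\section{A normal form without nested choices}\label{flat}

Let $Y$ be $X$ or $\overline X$. The two have the same choice structure and the same records. Let $V=W_{Y^\circ}$, defined as in Subsection \ref{records}.

\begin{lemma}\label{normal}
$Y$ follows in $O(N)$ lines from
\begin{equation}\label{flatform}
\forall\vec x\,\Bigl(\C(\vec x)\to\exists\vec y\,\bigl(\C(\vec y)\wedge V(\vec x,\vec y)\bigr)\Bigr).
\end{equation}
\end{lemma}

\idea Every choice operator gets its own channel. The environment's choices are announced on the input channels, and our choices are read off the output channels. Each operator can be treated once, independently of the others.

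\begin{proof}
In both inductions below, maximal elementary subformulas are the base cases. So there are $O(N)$ subformulas to treat.

\emph{Step 1: derive $Y^\circ\to Y$.} Write $A\Rightarrow B$ for $\forall\vec z\,(A\to B)$, where $\vec z$ lists the variables bound above the subformula at hand. We derive $A^\circ\Rightarrow A$ for each subformula $A$, spending $O(1)$ lines per component. Parallel connectives and blind quantifiers are handled by wiring. For a choice quantifier, wait for the adversary's constant, repeat it on the other side, and match with the induction hypothesis.

Let $A=A_0\sqcup\dots\sqcup A_m$. One Choose and two Matches turn $A_i^\circ\Rightarrow A_i$ into $A_i^\circ\Rightarrow A$. We now get $R_i\Rightarrow A$ by downward induction on $i$. Wait for the value of $u$ in $R_i$. Submit it to the fixed theorem $\All u(u=0\sqcup u\neq0)$, and wait for the answer. Then match with $A_i^\circ\Rightarrow A$ or with $R_{i+1}\Rightarrow A$ accordingly.

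Let $A=A_0\sqcap\dots\sqcap A_m$. Choosing for $u$ the word supplied by $\K(0)$ or $\K(1)$ gives $R_i\Rightarrow A_i^\circ$ and $R_i\Rightarrow R_{i+1}$. Composing these, we get $R_0\Rightarrow R_i$ and $R_0\Rightarrow A_i$ for all $i$ in $O(m)$ lines. Finally, $R_0\Rightarrow A$ follows through a $\CL$-proof that waits for the choice of $i$ and then matches twice. It has $m+1$ branches of constant length.

\emph{Step 2: derive $Y^\circ$.} Let $A$ be a subformula of $Y^\circ$. Let $\vec x_A$ and $\vec y_A$ be the input and output variables of its choice quantifiers. Let $I_A$ and $O_A$ be the conjunctions of the corresponding channels, bracketed according to the structure of $A$. For elementary $A$ both are $\top$. We derive
\[
\Phi_A=\exists\vec x_A\Bigl(I_A\wedge\forall\vec y_A\,\forall\vec z\,\bigl(O_A\wedge W_A\to A\bigr)\Bigr),
\]
again spending $O(1)$ lines per component. The elementary case is trivial.

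For a parallel connective or a blind quantifier, wire the ports $I_B$, $O_B$ and $B$ of each component $B$ to their copies in $\Phi_B$. This wiring is correct, since different components have disjoint variables $\vec x_B$, and $I_B,O_B$ do not contain $\vec z$.

Let $A=\All uB$ have number $i$, so that $I_A=\C(x_i)\wedge I_B$. In $\Phi_B\to\Phi_A$, match $I_B$ and $O_B$, and wait. The elementarization is valid, with witness $x_i=0$. When the adversary chooses $s$ for $u$, announce $s$ on $\C(x_i)$ and match $B$. The result is valid, with witness $x_i=s'$, because $\forall u(s'=u'\to W_B)$ implies $W_B$ at $s$.

Let $A=\Some uB$ have number $j$, so that $O_A=\C(y_j)\wedge O_B$. Add the two Peano axioms for successor as hypotheses. Match $I_B$ and $O_B$, and wait. The elementarization is valid because $y_j=0$ contradicts $W_A$. When $s$ is announced on $\C(y_j)$, choose $s$ for $u$ and match $B$. The result is valid, because $y_j=0\vee y_j=s'$ and $\exists u(y_j=u'\wedge W_B)$ together imply $W_B$ at $s$.

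Finally, wire $\Phi_{Y^\circ}$ to (\ref{flatform}) channel by channel, feeding the unused inputs with $\C(0)$. This gives $Y^\circ$, and Step 1 gives $Y$.
\end{proof}

\section{The completeness of $\PTS$}\label{compl}

\subsection{A preliminary look}

To prove (\ref{flatform}) we must react to whichever input channel speaks next. One Wait over $N$ channels is cheap, provided that each premise discards the channels that did not speak. But waiting next for the remaining channels seems to need a different formula for every subset. Waiting again for all of them does not work either, since a channel already heard could come first every time.

We shall always wait for $N$ channels, after redirecting each channel already heard to a copy of one not yet heard. Any announcement is then progress, and one lemma serves for all rounds.

\subsection{The machine as a function on records}

A long word $h$ codes a record $(\inp(h),\out(h))$ by two digits per entry, a flag and a value. The entry is $0$ if the flag is $0$, and the value plus one otherwise. We write $W(h)$ for $W(\inp(h),\out(h))$, and $\overline W$ for $W_{\overline X^\circ}$. Let $\vec a\preceq\vec e$ mean that each $a_l$ is $0$ or $e_l$.

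\begin{lemma}\label{strategy}
There are easy functions $h_0$ (with no arguments) and $\nxt(h,j,v)$, and an elementary formula $\Reach(h)$, for which the following are routine.
\begin{enumerate}
\item $\Reach(h_0)$ and $\inp(h_0)=\vec0$.
\item Suppose $\Reach(h)$, $1\leq j\leq N$, $\inp_j(h)=0$ and $v<2^{\bb}$. Let $g=\nxt(h,j,v)$. Then $\Reach(g)$ and $\out(h)\preceq\out(g)$, and $\inp(g)$ is $\inp(h)$ with its $j$th entry changed to $v+1$.
\item $\Sol\wedge\Reach(h)\to W(h)$.
\item $\Reach(h)\to\overline W(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluate $X$ on a record as follows. Literals are true, blind quantifiers are ignored, and parallel connectives are Boolean. A choice subformula has the value of the specified component. If nothing is specified, it is true for $\sqcap$ and false for $\sqcup$. Call the record \textbf{safe} if $X$ evaluates to true. (This corresponds to a non-critical position in \cite{PTA}.) Safety is decidable in polynomial time, and a record with no zero outputs is safe. By passes through the subformulas it is routine that $W$ implies safety, that $W$ implies $\overline W$, and that safety together with $\neg\Sol$ implies $\overline W$.

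A \textbf{schedule} is a list of pairs $(j,v)$ with distinct $j\in\{1,\dots,N\}$ and $v<2^{\bb}$. It produces a record in the following way. Start with the zero record. Start $\mathcal M$ on the valuation that gives $\bb$ and the free variables of $X$ their current values, and gives all other variables the value $0$. Then \emph{settle}. After that, for each pair $(j,v)$ in turn, set input $j$ to $v+1$ and settle again.

To settle, run $\mathcal M$ until $\xi+1$ cycles pass without a move, entering its moves in the outputs. If the inputs now specify a choice for some surface $\sqcap$-formula of the position, make the first such move for the environment and repeat. Otherwise stop.

There is one exception. If $\mathcal M$ moves illegally, or if we stop at an unsafe record, we \emph{give up}. This means changing all zero outputs to $1$ and abandoning the simulation. Later pairs then change only the inputs.

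A legal run has at most $N$ moves, so the whole process takes time polynomial in $N$, $\bb$ and the value of $\xi$. The record produced is always safe. Extending the schedule never changes a nonzero entry.

Let $\Reach(h)$ say that some schedule produces the record coded by $h$. Let $h_0$ code the record produced by the empty schedule. To compute $\nxt(h,j,v)$, go through the orderings of the nonzero inputs of $h$ and find the first schedule that produces its record. Append $(j,v)$, and return the code of the new record. If the arguments are unsuitable, return $h$. There are at most $N!$ orderings and space can be reused, so this function is easy. Clauses 1 and 2 are instances of fixed theorems of $\PA$.

For clause 3, assume $\Sol$ and use induction along the schedule. The machine does not move illegally. After $\xi+1$ silent cycles it cannot move again unless the environment does. So whenever we stop, the record describes a complete legal run generated by $\mathcal M$. By $\Sol$ the record satisfies $W$. It is therefore safe, and we do not give up.

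For clause 4, argue by cases. If $\Sol$ holds, use clause 3. Otherwise use the safety of the record.
\end{proof}

\subsection{One round}

\begin{lemma}\label{race}
The following formula can be derived in $O(N)$ lines:
\[
\forall\vec z\,\Bigl(\C(\vec z)\to\vec z=\vec0\ \vee\ \exists i\exists v\bigl(\D(i)\wedge\D(v)\wedge|v|\leq\bb\wedge
\bigvee_{l=1}^{N}(i=l\wedge(z_l=0\vee z_l=v'))\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
We use the Wait rule of $\PTS$ itself. The elementarization is valid, since its antecedent implies $\vec z=\vec0$. The only surface $\sqcap$-formulas are those of the $N$ negated channels. In the $l$th premise, the $l$th channel has become $z_l=0\vee z_l=s'$, with the same fresh $s$ for all $l$. This premise follows from $\D(l)$, $\D(s)$ and $|s|\leq\bb$ by a wiring with two wires, in which the other channels are unwired ports. By Lemma \ref{long}, all these hypotheses together cost $O(N)$ lines.
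\end{proof}

Let $\gap(h)$ be the number of zero inputs of $h$, and put
\[
\Inv(\vec x,h)=\Reach(h)\wedge\bigwedge_{l=1}^N\bigl(x_l=0\vee\inp_l(h)=0\vee x_l=\inp_l(h)\bigr).
\]

\begin{lemma}\label{round}
The following formula can be derived in $O(N)$ lines:
\begin{multline*}
\forall\vec x\,\forall h\Bigl(\C(\vec x)\wedge\D(h)\wedge\Inv(\vec x,h)\to\\
\vec x\preceq\inp(h)\ \vee\ \exists g\bigl(\D(g)\wedge\Inv(\vec x,g)\wedge\gap(g)<\gap(h)\wedge\out(h)\preceq\out(g)\bigr)\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
Duplicating the channels one by one gives a duplication gate for $\C(\vec x)$. A chain of $N$ switches gives a \textbf{selector}, a gate that takes $\C(\vec x)$ and $\D(j)$ to $\C(x_j)$, where $x_j=0$ for $j$ out of range. The $l$th switch is controlled by the lowest digit of $\cond(0,j-l,1,0)$. Both gates cost $O(N)$ lines. From now on $\C(\vec x)$ is treated as a single port.

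Let $\sigma(h,i)$ be $i$ if $\inp_i(h)=0$. Otherwise let it be the least $j$ with $\inp_j(h)=0$, or $1$ if there is none. This function is easy. A circuit with $N$ selectors and $O(N)$ wires therefore gives a gate that takes $\C(\vec x)$ and $\D(h)$ to $\C(\vec z)$, where $z_i=x_{\sigma(h,i)}$.

Wire this gate to Lemma \ref{race}. From the resulting $\D(i)$ and $\D(v)$, and duplicates of $\D(h)$, compute $j=\sigma(h,i)$ and $g=\nxt(h,j,v)$. This takes $O(1)$ wires.

To check correctness, assume $\Inv(\vec x,h)$ and $\vec x\not\preceq\inp(h)$. Then some $l$ has $x_l\neq0$ and $\inp_l(h)=0$, so $z_l=x_l\neq0$. Hence Lemma \ref{race} supplies $i$ and $v<2^{\bb}$ with $x_j=z_i\in\{0,v+1\}$. Since $h$ has a zero input, $\inp_j(h)=0$. Now Lemma \ref{strategy}(2) gives everything required of $g$.
\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{loop}
Formula (\ref{flatform}) follows from $\forall h(\Reach(h)\to V(h))$ in $O(N)$ lines.
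\end{lemma}

\begin{proof}
Let $\vec a\triangleright\vec y$ have $l$th entry $a_l$ if $a_l\neq0$, and $y_l$ otherwise. We first derive
\begin{equation}\label{emit}
\forall h\,\forall\vec y\,\bigl(\D(h)\wedge(\vec y=\vec0\vee\C(\vec y))\to\C(\out(h)\triangleright\vec y)\bigr).
\end{equation}
Wiring the $N$ occurrences of $\Some u(y_l=u')$ gives $\forall\vec y\,(\vec y=\vec0\vee\C(\vec y)\to\C(\vec y))$. For each $l$, put the value digit of output $l$ of $h$ on a channel, and let its flag digit switch between $\C(y_l)$ and that channel. Together these give (\ref{emit}) in $O(N)$ lines.

Next, for $t=0,\dots,N+1$, we derive
\[
\Lambda_t=\forall\vec x\,\forall h\Bigl(\C(\vec x)\wedge\D(h)\wedge\Inv(\vec x,h)\wedge\gap(h)<t\to
\exists\vec y\,\bigl(\C(\vec y)\wedge\out(h)\preceq\vec y\wedge V(\vec x,\vec y)\bigr)\Bigr).
\]
The formula $\Lambda_0$ needs no wires, since $\gap(h)<0$ is false.

For $\Lambda_{t+1}$, duplicate $\C(\vec x)$ and $\D(h)$, and give one copy of each to Lemma \ref{round}. Give the resulting $\D(g)$ and the other $\C(\vec x)$ to $\Lambda_t$. Give the resulting $\C(\vec y)$ and the other $\D(h)$ to (\ref{emit}), and wire the output of (\ref{emit}) to the goal. This wiring has $O(1)$ wires. We check it in the two cases of Lemma \ref{round}.

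\emph{Case 1: $\vec x\preceq\inp(h)$.} Use (\ref{emit}) at $\vec0$ to obtain $\C(\out(h))$. By hypothesis $V(h)$ holds. Changing an input to $0$ makes a positively occurring subformula of $V$ true, so it preserves $V$; this is routine. Hence $V(\vec x,\out(h))$ holds, and $\out(h)$ is the required witness.

\emph{Case 2: the lemma supplies $g$.} Then $\gap(g)<t$. So $\Lambda_t$ supplies $\vec y$ with $V(\vec x,\vec y)$ and $\out(h)\preceq\out(g)\preceq\vec y$. Thus $\out(h)\triangleright\vec y=\vec y$, and (\ref{emit}) delivers $\C(\vec y)$.

All the $\Lambda_t$ together therefore cost $O(N)$ lines. Finally, $\Lambda_{N+1}$, $\D(h_0)$ and Lemma \ref{strategy}(1) give (\ref{flatform}).
\end{proof}

For Theorem \ref{main}(b), take $Y=\overline X$. The hypothesis of Lemma \ref{loop} is Lemma \ref{strategy}(4), and Lemma \ref{normal} then gives $\overline X$.

For Theorem \ref{main}(c), take $Y=X$. By Lemma \ref{routine}, the given $\PA$-proof yields $\Sol$ in $O(1)$ lines. The hypothesis of Lemma \ref{loop} follows by Lemma \ref{strategy}(3), and Lemma \ref{normal} gives $X$.

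In both cases we have written $O(N)$ lines. Each line, with its annotation, is constructible in polynomial time.

\section{Lower bounds}\label{lower}

We first show that the linear bound is optimal. Let $Z_0=\top$ and $Z_{n+1}=\bot\sqcup Z_n$. The machine that makes the move $1$ exactly $n$ times solves $Z_n$, and here $N=O(n)$.

\begin{theorem}
Every $\PTS$-proof of a formula $Y$ with $Y^\dagger=Z_n^\dagger$ has at least $n-2$ lines.
\end{theorem}

\begin{proof}
The \textbf{depth} of a formula is the maximal nesting of choice operators in it. In an attached $\CL$-proof, discard unneeded lines, and give each general atom the depth of the formula substituted for it. Let $F^d$ result from $F$ by replacing all $\sqcup$-subformulas of depth exactly $d$ by $\bot$, and all $\sqcap$-subformulas of depth exactly $d$ by $\top$. This operation commutes with negation and instantiation, and preserves elementarizations. For $d\geq3$ it fixes every axiom. It also preserves every inference, except a Choose that introduces a subformula of depth $d$.

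Suppose that for some $d$ with $3\leq d\leq n$ the proof contains no such Choose. Then $Y^d$ is provable, and hence solvable. But the legal moves of $Y$ show that its choice subformulas form a chain of depths $n,\dots,1$. So a legal run of $Y^d$ is a run of $Y$ with at most $n-d$ moves, and it has the same winner in both games. The only legal run of $Y$ won by the machine has $n$ moves, a contradiction. Thus each such $d$ needs its own line.
\end{proof}

The next two results show that neither added rule can be dropped, the second under a complexity assumption. Let $X_n$ be the parallel conjunction of $n\geq3$ copies of $\top\sqcap\top$. It is solved by a machine that does nothing, and again $N=O(n)$.

\begin{theorem}\label{exp}
In $\PTA$, even with Blind PTI added, every proof of a formula $Y$ with $Y^\dagger=X_n^\dagger$ has at least $\sqrt{2^n-1}$ lines.
\end{theorem}

\begin{proof}
Let the proof have $L$ lines. Axioms have no surface $\sqcap$-formulas. If the conclusion of a Wait has $m\geq1$ of them, some premise has at least $m-1$. For each other rule, some premise has at least as many as the conclusion. So every line has at most $L$ surface $\sqcap$-formulas, and the proof has at most $L^2$.

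Let $S\subseteq\{0,\dots,n-1\}$. An \textbf{$S$-pattern} is a parallel conjunction or disjunction of at least $n$ components, numbered from $0$, of the following form. Each component numbered in $S$ is a $\sqcap$-formula with no further choice operators, possibly preceded by blind quantifiers. The other components are elementary. The legal moves of $Y$ show that, after its leading blind quantifiers, $Y$ is a $\{0,\dots,n-1\}$-pattern.

Suppose $S\neq\emptyset$, and consider the first line with a surface $S$-pattern, if there is one. It is not an axiom. It is not obtained by Choose, MP or induction, because then the premise, the last premise or the basis, respectively, would contain such a pattern. (For induction, note that the connectives displayed in the conclusion are binary, while $n\geq3$.) So it is obtained by Wait, and its premises contain surface $(S\setminus\{i\})$-patterns for all $i\in S$.

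Hence patterns for all $2^n-1$ nonempty sets occur. Each contains a surface $\sqcap$-formula, and an occurrence of a $\sqcap$-formula belongs to at most one pattern. Thus $L^2\geq2^n-1$.
\end{proof}

\begin{theorem}
If Theorem \ref{main}(b) holds without Blind PTI, then $\mathrm{EXPTIME}=\mathrm{PSPACE}$.
\end{theorem}

\begin{proof}
Let the elementary formula $\varphi$ define a set in EXPTIME. Given $a$, we can write down in polynomial time the formula $\varphi(a)\sqcup\neg\varphi(a)$, a machine solving it, and a time bound of the form $2\times2\times\dots\times2$. Construct the proof, and consider the agents of Section \ref{sound} at $\bb=1$.

An agent for PTI now uses $O(1)$ other agents, since $s\leq1$. So every agent directly uses only polynomially many. The response of an agent is determined by the valuation and the polynomially long list of moves it has received. It can therefore be recomputed, whenever needed, by a recursion of polynomial depth with polynomial space per level. The move of the last agent decides $\varphi(a)$.
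\end{proof}

\section{The later clarithmetics}

Let $\mathbf T$ be one of \textbf{CLA4}, \textbf{CLA5} and \textbf{CLA6} \cite{cla4,cla5}. These are the systems for polynomial time, polynomial space and elementary time, respectively. Their connectives are binary and their choice quantifiers are unbounded. A complexity bound $\xi$ is applied to the size $\ell$ of the largest move made so far by the environment. It bounds the time and size of each machine move or, for \textbf{CLA5}, the space used. We take $\xi$ to be a term in $\ell$, which for \textbf{CLA6} may also use $2^x$.

Besides induction, the only rule of $\mathbf T$ is Logical Consequence. Each application of it is justified by a proof in the sequent calculus \textbf{CL12} \cite{cl12}, whose lines we count. The analogue of Fact \ref{cited}(2) holds: $\mathbf T$ proves a sentence whenever $\PA$ proves that a particular machine solves it within a particular bound of the appropriate kind (\cite{cla4}, Theorem 16.2; \cite{cla5}, Theorem 11.2).

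Let $\mathbf T^*$ extend $\mathbf T$ by open formulas, read as their $\All$-closures, and by the logical axioms, Choose, Wait, MP and Instantiation. By the completeness of \textbf{CL12}, these are cases of Logical Consequence. So no new sentences become provable.

\begin{theorem}
Parts (b) and (c) of Theorem \ref{main} hold for $\mathbf T^*$ and sentences $X$, with $\Sol$ referring to the complexity measure of $\mathbf T$. In $\mathbf T$ itself, $2^{\Omega(N)}$ lines are needed in the worst case.
\end{theorem}

\begin{proof}
For the upper bound, drop the restriction on the size of entries and put $\D=\K$. Let $h$ code a schedule together with the record it produces, so that $\nxt$ simply appends a pair and repeats the simulation. When settling, wait for $\xi(\ell)+1$ silent cycles. For \textbf{CLA5}, wait instead for more cycles than there are configurations within the space bound, and give up if that bound is exceeded.

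Sections \ref{flat} and \ref{compl} now go through once their gates are available. Duplication, the switch, equality tests, $\sigma$ and the extraction of a flag or value from $h$ are fixed polynomial time gates. So they have fixed proofs. The constants $1,\dots,N$ and $\delta$ are obtained as in Lemma \ref{long}.

Only $h_0$ and $\nxt$ remain. From $\delta$ and the arguments, a fixed polynomial time gate computes $2^{\ell_0}$, where $\ell_0\geq N$ bounds the sizes of all the environment's moves in the simulation. A circuit of $O(N)$ fixed gates then computes $2^{t(\ell_0)}$ for every subterm $t$ of $\xi$. It uses the operations $(2^a,2^e)\mapsto2^{a+e}$ and $(2^a,2^e)\mapsto2^{ae}$ and, for \textbf{CLA6}, exponentiation. Let $p$ be the product of all these numbers. With $\delta$ and $p$ as extra arguments, $h_0$ and $\nxt$ are computed by fixed polynomial time algorithms or, for \textbf{CLA5}, polynomial space algorithms. The gates for those have fixed proofs.

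For the lower bound, take $X_n$ with binary bracketing. A sentence $Y$ representing it has $n$ surface $\sqcap$-formulas and no other choice operators, and it does not begin with a choice quantifier. If $Y$ is the conclusion of an induction, it therefore coincides with the basis. So its first occurrence is justified by a \textbf{CL12}-proof of a sequent with succedent $Y$. That calculus has no axioms. Read upwards, its rules other than Wait leave such a succedent unchanged, while Wait needs a premise for each way of resolving one of its $\sqcap$-formulas. Hence at least $2^n$ different succedents occur.
\end{proof}

\section{Remaining questions}

The number of lines is now determined up to a constant factor. For annotated size we have shown only a polynomial bound, and its best exponent is open. It is also open whether linear proofs exist for the small-space instances of \textbf{CLA11} \cite{cla11}, where the padding used in the last section need not be available.

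\end{document}
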